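# The power of the spatial rank test in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Chaudhuri compared the spatial rank test with the Chen–Qin mean test for randomly scaled ρ-mixing coordinates, letting first the dimension and then the sample sizes tend to infinity. We determine the power of the permutation spatial rank test, uniformly over all shifts, under two uniform integrability conditions. We assume no mixing, ellipticity or positive moments, and dimension and sample sizes may be unrelated. This extends their comparison to all joint limits and to strong factor dependence, where it reverses in one direction. We also find the exact minimax power for Gaussian scale mixtures, and show that their equivalence theorem for unequal distributions has the sharp range $\min(m,n)=o(d^{3/2})$.

## 1. Setting and previous work

Let $X_1,\dots,X_M$ be i.i.d. copies of $X\in\mathbb R^d$, with $M=m+n$ and $m,n\ge2$. We observe $W_a=X_a+\varepsilon_a\mu$, where $\varepsilon_a=1\{a>m\}$, and test $\mu=0$. Put $N=mn/M\asymp\min(m,n)$.

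For an antisymmetric vector-valued kernel $h$ and a split $(I,J)$ of the indices with $|I|=m$, $|J|=n$, let

$$T_h(I,J)=\frac1{m(m-1)n(n-1)}\sum_{i\ne i'\in I}\ \sum_{j\ne j'\in J}\langle h(W_i,W_j),h(W_{i'},W_{j'})\rangle .$$

The observed split has $I=\{1,\dots,m\}$. The kernel $y-x$ gives the Chen–Qin statistic $T_{CQ}$ [4]. The kernel $S(y-x)$, with $S(z)=z/|z|$ and $S(0)=0$, gives the spatial rank statistic $T_W$.

Fix $\alpha\in(0,1)$. The permutation test rejects when the observed value exceeds the $(1-\alpha)$-quantile of $T_h$ over all splits. Its level is at most $\alpha$. Its power is denoted by $\beta_h(\mu)$, in particular $\beta_{CQ}$ and $\beta_W$.

**Known results.**

- Chakraborty and Chaudhuri [2, Theorems 2.1–2.2] show that $T_W$ and $T_{CQ}$ have the same limiting power for stationary ρ-mixing coordinates, with $m,n$ fixed and $d\to\infty$. After random scaling, $T_W$ is strictly better in the iterated limit $\lim_{m,n}\lim_d$ [2, Theorem 3.2]. That theorem uses unknown critical values. Permutation calibration and equicorrelated data are studied there only by simulation.
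- A fixed distribution in a Banach space is treated in [3].
- Joint limits are known for elliptical laws, under trace conditions that force a normal limit and conditions linking dimension and sample size. See [11] for signs, [5] for coordinatewise standardized ranks, and [15] for an overview.
- Arbitrary dependence has been treated for the mean test [12] and, in 2026, for spatial *sign* tests: one sample in [13], two elliptical samples in [14].
- Inverse-norm weights are optimal within the class of weighted sign tests for elliptical laws [6, 8].

**What is new.** To my knowledge the following results are new.

- Theorem A is a model-free formula for the whole power function of the rank test.
- Theorems B and C give the comparison of [2] in every joint limit and under strong dependence.
- Theorem D gives the optimal power among *all* tests, with no growth restriction.
- Theorem E gives the sharp range of the equivalence theorem of [2].

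One-sample tests and coordinatewise standardization are not treated.

## 2. Results

The quantities $d,m,n,\mu$ and the law of $X$ depend on a hidden index, along which limits and uniform integrability (UI) are understood. Except in Theorem E, we assume $N\to\infty$. The ratio $m/n$ is arbitrary. A prime on a random vector denotes an independent copy, $G$ is a standard Gaussian vector, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

For a square-integrable random vector $y$, put
$$\|y\|_*=\|Eyy^T\|_F^{1/2}=(E\langle y,y'\rangle^2)^{1/4}.$$
Call $y$ **regular** if $\|y\|_*>0$ and $\langle y,y'\rangle^2/\|y\|_*^4$ is UI. Bounded kurtosis of $\langle y,y'\rangle$ suffices.

For a positive semidefinite $B\neq0$, let
$$\Psi_B(v)=P\big(|B^{1/2}G+v|^2>q_B\big),$$
where $q_B$ is chosen so that $\Psi_B(0)=\alpha$.

### 2.1 The general theorem

Let $Z=X_2-X_1$, and set
$$s=\|S(Z)\|_*^2,\qquad r(x)=ES(x-X),\qquad B=\operatorname{Cov}r(X),\qquad \delta(\mu)=ES(Z+\mu).$$

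**(A1)** $S(Z)$ is regular.

**(A2)** There is an event $\Omega_0\subset\{Z\ne0\}$ with $P(\Omega_0^c)=o(s)$ such that $w=1_{\Omega_0}/|Z|$ has mean $\kappa\in(0,\infty)$, $w/\kappa$ is UI, and, for a constant $c>0$,
$$H:=E\big[w\,(\mathrm{Id}-S(Z)S(Z)^T)\big]\succeq c\kappa\,\mathrm{Id}.$$

The exceptional event accommodates discrete data.

**Theorem A.** Under (A1) and (A2),
$$\sup_{\mu\in\mathbb R^d}\big|\beta_W(\mu)-\Psi_B(\sqrt N\,\delta(\mu))\big|\to0 .$$
If $NP(\Omega_0^c)^2=o(s)$, in particular if $P(\Omega_0)=1$, then $\delta(\mu)$ may be replaced by $H\mu$.

To describe examples, call a centered vector $V$ with covariance $\Sigma$ a **core** if $V$ is regular and, with $\sigma=\|\Sigma\|_F$,
$$\operatorname{tr}\Sigma=1,\qquad\sigma\to0,\qquad |V|\to1\text{ in probability},\qquad P(|V|<\tfrac12)=o(\sigma).$$

A **mixing sequence** is a fixed, centered, strictly stationary sequence $(v_l)$ with $0<Ev_1^4<\infty$ whose ρ-mixing coefficients satisfy $\sum_j\rho(2^j)<\infty$. These are conditions (C1)–(C2) of [2].

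**Proposition 1.**

(i) For a mixing sequence and $d\to\infty$, the vector $V=(v_1,\dots,v_d)/(dEv_1^2)^{1/2}$ is a core. Moreover $\|\Sigma\|_{op}=O(1/d)$, $\sigma\asymp d^{-1/2}$ and $\operatorname{Var}|V|^2=O(1/d)$.

(ii) $V\sim N(0,\Sigma)$ is a core if $\operatorname{tr}\Sigma=1$ and $\sigma\to0$.

(iii) Let $X=\theta+\Sigma^{1/2}X^\circ$, where $d\ge2$, $\operatorname{tr}\Sigma=1$, and $X^\circ$ is spherically symmetric with no atom at $0$. Then (A1) always holds. Condition (A2) holds with $P(\Omega_0)=1$ if $\|\Sigma\|_{op}$ stays away from $1$ and $\varrho^{-1}/E\varrho^{-1}$ is UI, where $\varrho=|X_2^\circ-X_1^\circ|$ and $E\varrho^{-1}<\infty$.

### 2.2 Randomly scaled data

**Model (M).** $X=\theta+RV$, where $V$ is a core and $R>0$ is independent of $V$ and has a fixed law. We assume $Ek<\infty$, where $k=(R_1^2+R_2^2)^{-1/2}$.

This contains the model of [2, Theorem 3.2], whose proof takes the scale independent of the sequence and assumes $ER^{-1}+ER^2<\infty$. Put $\psi(R_1)=E[R_1k\mid R_1]$ and
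$$e_{CQ}=\frac1{ER^2},\qquad e_W=\frac{(Ek)^2}{E\psi(R)^2},\qquad e_*=ER^{-2}.$$

**Theorem B.** In model (M), statements (a)–(c) hold uniformly in $\mu$.

(a) If $ER^2<\infty$, then $\beta_{CQ}(\mu)=\Psi_\Sigma(\sqrt{Ne_{CQ}}\,\mu)+o(1)$.

(b) If $1/|Z|$ is UI, or if $N\{P(|V|<\frac12)+\sigma^2\}^2=o(\sigma)$, then $\beta_W(\mu)=\Psi_\Sigma(\sqrt{Ne_W}\,\mu)+o(1)$.

(c) If $\|\Sigma\|_{op}=o(\sigma)$, then, with no further condition,
$$\beta_W(\mu)\ge\Phi\Big(-z_\alpha+\frac{Ne_W|\mu|^2}{\sqrt2\,\sigma}\Big)-o(1).$$

(d) $e_{CQ}<e_W<e_*$ unless $R$ is constant, in which case all three are equal.

In the model of [2], let $d,m,n\to\infty$ in any manner, with $Ne_{CQ}|\mu|^2/(\sqrt2\sigma)\to t\in(0,\infty)$. Theorem B and Lemma 4(d) below give
$$\liminf\beta_W\ \ge\ \Phi(-z_\alpha+t\,e_W/e_{CQ})\ >\ \Phi(-z_\alpha+t)=\lim\beta_{CQ}.$$
This is [2, Theorem 3.2] for all joint limits, and for tests that are computable and valid in finite samples. By (b), the first inequality is an equality when $N=o(d^{3/2})$.

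Some condition is needed in (b). Take $R=1$ and independent random signs as coordinates. By (5) below, $|\delta(\mu)|\ge P(Z=0)=2^{-d}$ for every $\mu\ne0$. If $N4^{-d}\to\infty$, Theorem A then gives $\beta_W\to1$ at every nonzero shift.

### 2.3 Strong dependence

Fix $\lambda\in(0,1)$, let $u$ be a unit vector, and let
$$X=\theta+R\big(\sqrt\lambda\,\zeta u+\sqrt{(1-\lambda)/d}\;G\big).$$
Here $R>0$, $\zeta$ and $G$ are independent. The laws of $R$ and $\zeta$ are fixed, with $E\zeta=0$, $E\zeta^2=1$ and $ER^2+Ek<\infty$. Put $\tau^2=\lambda ER^2$ and
$$x=\frac{\sqrt N\langle u,\mu\rangle}{\tau},\qquad y=\frac{\sqrt N\,|\mu-\langle u,\mu\rangle u|}{\tau},\qquad \Pi(x,y)=P\big((G_1+x)^2+y^2>z_{\alpha/2}^2\big).$$

**Theorem C.** If $d,N\to\infty$ in any manner, then uniformly in $\mu$,
$$\beta_{CQ}=\Pi(x,y)+o(1),\qquad\beta_W=\Pi(\sqrt{e_\parallel}\,x,\sqrt{e_\perp}\,y)+o(1),$$
with constants given in (8). Always $e_\perp>1$. For Gaussian data ($R=1$, $\zeta$ normal), $e_\parallel<1$, and $e_\perp\to\infty$ as $\lambda\uparrow1$.

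The equicorrelated Gaussian model simulated in [2, Section 5] is, after rescaling, the case $u=d^{-1/2}(1,\dots,1)$, with shifts satisfying $x/y\to0$. Theorem C proves the advantage observed there, and shows that it reverses for shifts along $u$.

### 2.4 The optimal power

Set aside $\lfloor\sqrt N\rfloor$ observations of the first sample, and let $\hat\theta$ be their mean. For $\eta>0$, apply the permutation test to the remaining observations with the kernel
$$h_\eta(x,y)=\omega(x)\omega(y)(y-x),\qquad\omega(x)=(|x-\hat\theta|^2+\eta)^{-1}.$$
Conditioning on $\hat\theta$ shows that its level is at most $\alpha$ for every law of $X$. The weighting idea comes from [6, 8]. Here $\hat\theta$ enters only through the scalar weights, which is why no growth restriction arises.

**Theorem D.** Assume (M), $ER^2<\infty$ and $e_*<\infty$.

(a) For every sequence $|\mu|\to0$, this test has power $\Psi_\Sigma(\sqrt{Ne_\eta}\,\mu)+o(1)$, for a constant $e_\eta\ge E(R^2+\eta)^{-1}$.

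(b) Suppose also that $V$ is Gaussian and $\|\Sigma\|_{op}=o(\sigma)$. Fix $t>0$ and let $\epsilon^2=\sqrt2\,t\sigma/N$. Then
$$\sup_{\text{tests}}\ \inf_{\theta,\ \epsilon\le|\mu|\le2\epsilon}\text{power}\ \longrightarrow\ \Phi(-z_\alpha+te_*).$$
The supremum is over all tests of level $\alpha$ for every $\theta$, including tests that know $\Sigma$ and the law of $R$.

Thus the tests $h_\eta$ come arbitrarily close to the minimax power as $\eta\downarrow0$.

### 2.5 Unequal distributions

Here the two independent samples are drawn from $\theta+(v_1,\dots,v_d)$ and $\theta+\mu+(\tilde v_1,\dots,\tilde v_d)$. The mixing sequences $v,\tilde v$ may have different laws. Put $\tau_d^2=d(Ev_1^2+E\tilde v_1^2)$, and let $\Gamma$ be the variance of $T_{CQ}$ at $\mu=0$.

**Theorem E.** Let $d\to\infty$, with $m,n\ge2$ bounded or not.

(a) If $N=o(d^{3/2})$ and $|\mu|^2=o(d)$, then $E|\tau_d^2T_W-T_{CQ}|=o(\Gamma^{1/2}+|\mu|^2)$.

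(b) There are bounded i.i.d. sequences $v,\tilde v$ such that, if $\mu=0$ and $N/d^{3/2}\to t\in(0,\infty]$, then
$$\frac{\tau_d^2T_W-T_{CQ}}{\Gamma^{1/2}}\to\frac{9t}{64\sqrt2}\quad\text{in probability.}$$

## 3. Tools

To prove a statement uniformly in $\mu$, it suffices to prove it along every sequence of shifts. We pass to subsequences freely.

**Lemma 2.**

(a) $\|Eyz^T\|_F\le\|y\|_*\|z\|_*$. Hence $\|\cdot\|_*$ is a norm, and $\|Eyy^T-Ezz^T\|_F\le\|y-z\|_*(\|y\|_*+\|z\|_*)$.

(b) $\sup_{|x|=1}E\langle x,y\rangle^2\le\|y\|_*^2\le E|y|^2$. Centering and conditional expectation do not increase $\|\cdot\|_*$.

(c) If $y,z$ are independent, then $E\langle y,z\rangle^2\le\|y\|_*^2\|z\|_*^2$.

Now let $y$ be regular.

(d) If $\|z-y\|_*=o(\|y\|_*)$, then $z$ is regular.

(e) If $\gamma$ is a uniformly bounded scalar, possibly dependent on $y$, and $\gamma\to0$ in probability, then $\|\gamma y\|_*=o(\|y\|_*)$.

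(f) If $|y|\to1$ in probability and $P(|y|<\frac13)=o(\|y\|_*^2)$, then $\|S(y)-y\|_*=o(\|y\|_*)$.

*Proof.* (a) Apply Cauchy–Schwarz to $\|Eyz^T\|_F^2=E\langle y,y'\rangle\langle z,z'\rangle$.

(b) On positive semidefinite matrices, the Frobenius norm lies between the operator norm and the trace, and is monotone for $\preceq$. Both operations decrease $Eyy^T$ in that order.

(c) The left side equals $\operatorname{tr}(Eyy^T\,Ezz^T)$.

(d) By (c), $\langle z,z'\rangle-\langle y,y'\rangle=o(\|y\|_*^2)$ in $L^2$.

(e) We have $\|\gamma y\|_*^4=E\gamma^2\gamma'^2\langle y,y'\rangle^2$. Use UI.

(f) Apply (e) and (b) to the identity
$$S(y)-y=\gamma y+S(y)1\{|y|<\tfrac13\},\qquad\gamma=|y|^{-1}1\{|y|\ge\tfrac13\}-1.\tag{1}$$
∎

The next lemma uses the standard device of decoupling by random halves. Fix a split of independent observations. Consider arrays $f=(f_{ij})_{i\in I,j\in J}$, where $f_{ij}$ is an integrable vector function of observations $i$ and $j$. Let $U(f,\tilde f)$ be the average of $\langle f_{ij},\tilde f_{i'j'}\rangle$ over $i\ne i'$, $j\ne j'$.

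**Lemma 3.** There is a seminorm $p$ on arrays with the following properties.

(a) $E|U(f,\tilde f)|\le p(f)p(\tilde f)$.

(b) $p(f)\le\max E|f_{ij}|$.

(c) If $f_{ij}=f^1_{ij}+f^2_{ij}$ for any random vectors $f^1_{ij},f^2_{ij}$, then
$$p(f-Ef)\le(3/N)^{1/2}\max\|f^1_{ij}\|_*+2\max E|f^2_{ij}|.$$

(d) If each $f_{ij}$ has conditional mean zero given either of its two observations, then $p(f)\le3(mn)^{-1/2}\max\|f_{ij}\|_*$.

*Proof.* Let $\|y\|_+=\inf\{\|y_1\|_*+E|y_2|:y=y_1+y_2\}$. By conditioning, $y_1,y_2$ may be taken to be functions of $y$. Lemma 2(b),(c) then give $E|\langle y,z\rangle|\le\|y\|_+\|z\|_+$ for independent $y,z$.

Choose $I'$ uniformly among subsets of $I$ of size $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$. Choose $J'\subset J$ likewise and independently. Their sizes satisfy $m'\ge m/3$ and $n'\ge n/3$. Let $\bar f_{I'J'}$ be the average of $f$ over $I'\times J'$, and define
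$$p(f)^2=E_{I',J'}\|\bar f_{I'J'}\|_+^2 .$$

By symmetry, $U(f,\tilde f)$ is the mean over $(I',J')$ of the inner product of $\bar f_{I'J'}$ with the average of $\tilde f$ over $(I\setminus I')\times(J\setminus J')$. These two averages are independent, and the complementary block has the same law as $(I',J')$. Cauchy–Schwarz gives (a). Part (b) is immediate.

For (c), condition both summands on observations $i,j$ and center them. Each $f^1_{ij}$ is then correlated with at most $m'+n'$ entries of the block. The second moment matrix of the block average of $f^1$ is therefore at most $1/m'+1/n'\le3/N$ times the average of the matrices $Ef^1_{ij}(f^1_{ij})^T$. Apply (b) to the second summand.

In (d), distinct entries are uncorrelated, so the factor is $1/(m'n')$. ∎

**Lemma 4.** Let $b=\|B\|_F>0$ and $Q_B(v)=|B^{1/2}G+v|^2-\operatorname{tr}B$.

(a) If $b=1$ and $|v|=O(1)$, every subsequence has a further subsequence along which $Q_B(v)$ converges in law. The limit has a density, and its support is an interval.

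(b) If $|v|^2/b\to\infty$, then $\Psi_B(v)\to1$.

(c) If $\|\tilde B-B\|_F=o(b)$ and $|\tilde v-v|=o(\sqrt b+|v|)$, then $\Psi_{\tilde B}(\tilde v)-\Psi_B(v)\to0$.

(d) If $\|B\|_{op}=o(b)$, then $\Psi_B(v)=\Phi(-z_\alpha+|v|^2/(\sqrt2b))+o(1)$.

*Proof.* Rescale so that $b=1$. In an eigenbasis with decreasing eigenvalues $\lambda_l\le l^{-1/2}$, padded by zeros,
$$Q_B(v)=\sum_l\{\lambda_l(G_l^2-1)+2\lambda_l^{1/2}v_lG_l\}+|v|^2 .$$
Its mean is $|v|^2$ and its variance is at most $2+4|v|^2$. Chebyshev's inequality gives (b). In the remaining parts we may assume $|v|=O(1)$.

Pass to a subsequence along which $|v|^2$, every $v_l$ and every $\lambda_l$ converge, say $\lambda_l\to\bar\lambda_l$. If $L\to\infty$ slowly enough, the sum of the first $L$ terms converges in $L^2$ to the series with the limiting coefficients. The remaining linear terms have variance at most $4L^{-1/2}|v|^2\to0$. By Lyapunov's theorem, the remaining quadratic terms converge to an independent $N(0,2-2\sum\bar\lambda_l^2)$ variable.

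The limit thus has a convolution factor that is either a nondegenerate normal law or an affine image of a noncentral $\chi_1^2$ law. It therefore has a density, and its support is a line or half-line. This proves (a). In particular, the null quantiles converge. Part (d) is the case $\bar\lambda_1=0$.

For (c), the inequality $\|\tilde B^{1/2}-B^{1/2}\|_{op}\le\|\tilde B-B\|_{op}^{1/2}$ shows that $Q_{\tilde B}(\tilde v)-Q_B(v)$ and $Q_{\tilde B}(0)-Q_B(0)$ tend to $0$ in $L^2$. Apply (a). ∎

The following lemma is Lindeberg's replacement argument, used for the mean test in [12]. We need it under UI alone.

**Lemma 5.** Let $\xi_a$ be i.i.d., centered and regular, with covariance $B$ and $\|B\|_F=1$. Let $g_a$ be i.i.d. $N(0,B)$, and let $|v|=O(1)$. Let $A$ be symmetric with zero diagonal. Suppose $\sigma_a^2=t_a^2+\sum_{a'}A_{aa'}^2$ satisfies $\sum\sigma_a^2=O(1)$ and $\max\sigma_a\to0$. Then
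$$\mathcal P(\xi)=\sum_{a,a'}A_{aa'}\langle\xi_a,\xi_{a'}\rangle+\sum_at_a\langle v,\xi_a\rangle$$
satisfies $Ee^{i\mathcal P(\xi)}-Ee^{i\mathcal P(g)}\to0$.

*Proof.* A family has UI squares if and only if, for every $\eta>0$, each member is the sum of a variable of $L^2$ norm at most $\eta$ and a variable of $L^4$ norm at most some $K(\eta)$.

Take $g$ independent of $\xi$. The variable $\xi^TB\xi=E[\langle\xi,\xi'\rangle^2\mid\xi]$ is UI. Hence $\langle\xi,g\rangle\overset d=(\xi^TB\xi)^{1/2}G_1$ has UI square. So do $\langle g,g'\rangle$ and $\langle v,g\rangle$, whose fourth moments are bounded.

For $\langle v,\xi\rangle$, split $v$ along the eigenspaces of $B$ with eigenvalues $\le\eta$ and $>\eta$. The first part has variance at most $\eta|v|^2$. The second is bounded in absolute value by $|v|(\xi^TB\xi/\eta)^{1/2}$. So $\langle v,\xi\rangle^2$ is UI too.

Consider any hybrid with $y_a\in\{\xi_a,g_a\}$. The part of $\mathcal P(y)$ involving $y_a$ is
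$$\Delta_a=t_a\langle v,y_a\rangle+2\sum_{a'}A_{aa'}\langle y_a,y_{a'}\rangle .$$
Given $y_a$, the inner products in the sum are independent and centered. Truncate them at $K$ and center conditionally. The bounded parts sum to a variable of $L^4$ norm $O(K\sigma_a)$. The tails sum to a variable of $L^2$ norm at most $\eta\sigma_a$ when $K$ is large. Thus $\Delta_a^2/\sigma_a^2$ is UI, uniformly over $a$ and over hybrids.

Given the other vectors, the first two moments of $\Delta_a$ are the same for $y_a=\xi_a$ and $y_a=g_a$. By Taylor's formula, one replacement changes the characteristic function by at most two terms of the form $E\min(\Delta_a^2,|\Delta_a|^3)$. These are $o(\sigma_a^2)$ uniformly. Sum over $a$. ∎

## 4. Permutation power for a general kernel

**Proposition 6.** For an antisymmetric kernel $h$ and a sequence of shifts, put
$$r(x)=Eh(X,x),\quad B=\operatorname{Cov}r(X),\quad b=\|B\|_F,\quad\delta=Eh(X_1,X_2+\mu),\quad\rho=(b/N)^{1/2}+|\delta| .$$
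Assume:

(i) $r(X)$ is regular and $\|h(X_1,X_2)\|_*^2=O(b)$.

(ii) For $e,e'\in\{0,1\}$, the difference $h(X_1+e\mu,X_2+e'\mu)-h(X_1,X_2)$ can be written as $D^1+D^2$ with $N^{-1/2}\|D^1\|_*+E|D^2|=o(\rho)$.

Then $\beta_h(\mu)-\Psi_B(\sqrt N\delta)\to0$.

*Proof.* **Step 1: linearization.** Let $\xi_a=r(X_a)$, which is centered by antisymmetry. For any split, write
$$h(W_i,W_j)=\ell_{ij}+t_{ij}+f_{ij},\qquad\ell_{ij}=\xi_j-\xi_i,\qquad t_{ij}=(\varepsilon_j-\varepsilon_i)\delta .$$
The difference in (ii) has mean $(e'-e)\delta$. So $f_{ij}$ is the sum of that difference, centered, and $h(X_i,X_j)-\xi_j+\xi_i$. Lemma 3(c) applies to the former and Lemma 3(d) to the latter. Uniformly over splits,
$$p(f)=o(\rho),\qquad p(\ell)=O((b/N)^{1/2}),\qquad p(t)\le|\delta| .$$
For the observed split, $t_{ij}=\delta$. Lemma 3(a) gives
$$T_h=U(\ell,\ell)+2\langle\delta,\bar\xi_J-\bar\xi_I\rangle+|\delta|^2+o_{L^1}(\rho^2).\tag{2}$$

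For zero-sum vectors $x,y\in\mathbb R^M$ and a uniform permutation $\pi$,
$$E\langle x,y\circ\pi\rangle^2=|x|^2|y|^2/(M-1).\tag{3}$$
Take $x=\varepsilon-\bar\varepsilon$, so $|x|^2=N$, and $y=1_{J'}/n'-1_{I'}/m'$, so $|y|^2\le3/N$. For a uniformly random split $\pi$, independent of the data, this yields $E_\pi p(t)^2\le3|\delta|^2/(M-1)$. Hence
$$T_h(\pi)=U_\pi(\ell,\ell)+o_{L^1}(\rho^2).\tag{4}$$

**Step 2: strong signals.** Suppose $N|\delta|^2/b\to\infty$. Then (2) and (4) give $T_h/|\delta|^2\to1$ and $T_h(\pi)/|\delta|^2\to0$ in probability. The permutation quantile is therefore $o_P(|\delta|^2)$, and the power tends to $1$. This agrees with Lemma 4(b).

**Step 3: local signals.** Otherwise, rescale so that $b=1$ and assume $v=\sqrt N\delta$ is bounded. Pass to a subsequence along which $Q_B(v)\Rightarrow Q_1$ and $Q_B(0)\Rightarrow Q_0$.

For a split, let $\mathbf c=\sqrt N(1_J/n-1_I/m)$. This is a zero-sum unit vector with $\max c_a^2\le1/N$. We have
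$$NU(\ell,\ell)=\sum_{a,a'}A_{aa'}\langle\xi_a,\xi_{a'}\rangle,$$
where $A$ has zero diagonal. Its other entries are $N/(m(m-1))$ within $I$, $N/(n(n-1))$ within $J$, and $-N/(mn)$ across. Thus $|A_{aa'}|\le2|c_ac_{a'}|$ and $\|A-\mathbf c\mathbf c^T\|_F\to0$.

Lemma 5 lets us replace the $\xi_a$ by $g_a$. The difference
$$\sum A_{aa'}\langle g_a,g_{a'}\rangle-\Big(\big|\textstyle\sum c_ag_a\big|^2-\operatorname{tr}B\Big)$$
has mean $0$ and variance $2\|A-\mathbf c\mathbf c^T\|_F^2\to0$. So (2) gives $NT_h\Rightarrow Q_1$.

Now take two independent random splits $\pi,\pi'$, with vectors $\mathbf c,\mathbf c'$. Lemma 5 applies, uniformly over the splits, to each fixed linear combination of their quadratic forms. By (3), $\langle\mathbf c,\mathbf c'\rangle\to0$ in probability. Replacing $\mathbf c'$ by its normalized component orthogonal to $\mathbf c$ changes the second Gaussian form by $o_P(1)$, and makes the two Gaussian forms independent. By (4), $(NT_h(\pi),NT_h(\pi'))$ converges to two independent copies of $Q_0$.

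We finish with Hoeffding's argument [7]. The permutation distribution function $\hat F$ of $NT_h$ satisfies $E\hat F(x)^j\to P(Q_0\le x)^j$ for $j=1,2$. Hence $\hat F(x)\to P(Q_0\le x)$ in probability. By Lemma 4(a), the permutation quantile converges in probability to the unique $(1-\alpha)$-quantile $q$ of $Q_0$. Both $\beta_h(\mu)$ and $\Psi_B(v)$ therefore tend to $P(Q_1>q)$. ∎

## 5. Proof of Theorem A

Without a model, the projection $r(X)$ could a priori be much smaller than $S(Z)$ in the norm $\|\cdot\|_*$. The following dimension-free inequality excludes this under (A1).

**Lemma 7.** For any law of $X$ with $s>0$, put $a=E|\langle S(Z),S(Z')\rangle|/s$. Then $a^6s/256\le\|B\|_F\le s$.

*Proof.* The upper bound is Lemma 2(b). For the lower bound, fix a vector $u$. Let $t_i=\langle u,X_i\rangle$, with distribution function $F_u$. The variables $\langle u,S(Z)\rangle$ and $F_u(t_2)-F_u(t_1)$ never have opposite signs. Antisymmetry and $\operatorname{Var}F_u(t_1)\le1/4$ give
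$$E\big[|\langle u,S(Z)\rangle|\,|F_u(t_2)-F_u(t_1)|\big]=2\operatorname{Cov}\big(\langle u,r(X_1)\rangle,F_u(t_1)\big)\le(u^TBu)^{1/2}.$$

Given $t_1$, the event $\{t_2>t_1,\ F_u(t_2)-F_u(t_1)\le\eta\}$ has probability at most $\eta$. So the event $\mathcal E_u=\{t_1\ne t_2,\ |F_u(t_2)-F_u(t_1)|\le\eta\}$ has probability at most $2\eta$. Since $\langle u,S(Z)\rangle=0$ when $t_1=t_2$,
$$E|\langle u,S(Z)\rangle|\le\eta^{-1}(u^TBu)^{1/2}+E\big[|\langle u,S(Z)\rangle|1_{\mathcal E_u}\big].$$
Put $u=S(Z')$, integrate, and apply Cauchy–Schwarz to both terms:
$$as\le\eta^{-1}(\|B\|_F\,s)^{1/2}+s\sqrt{2\eta}.$$
Take $\eta=a^2/8$. ∎

We now verify the hypotheses of Proposition 6.

**Condition (i).** Under (A1), the variable $|\langle S(Z),S(Z')\rangle|/s$ has second moment $1$ and UI square. Its mean $a$ is therefore bounded away from $0$, and Lemma 7 gives $b\asymp s$. Also $\langle r(X_2),r(X_2')\rangle$ is a conditional expectation of $\langle S(Z),S(Z')\rangle$. Hence $r(X)$ is regular.

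**The signal.** Since $S$ is a subgradient of the norm,
$$\langle S(z+\mu)-S(z),\mu\rangle\ge0.\tag{5}$$
For $z\ne0$ and $x=|\mu|/|z|$, we have $|S(z+\mu)-S(z)|\le2x$. Using this for $x>1/2$ and Taylor's formula for $x\le1/2$ gives an absolute constant $K_0$ with
$$\Big|S(z+\mu)-S(z)-\frac{(\mathrm{Id}-S(z)S(z)^T)\mu}{|z|}\Big|\le K_0\,x\min(1,x).\tag{6}$$

Let $D=S(Z+\mu)-S(Z)$, so that $ED=\delta(\mu)$. By (6) and UI of $w/\kappa$,
$$\big|\delta(\mu)-H\mu-E[D1_{\Omega_0^c}]\big|\le\kappa|\mu|\,\chi(\kappa|\mu|),\tag{7}$$
where $\chi$ does not depend on the hidden index and $\chi(0+)=0$.

By (5), (7) and (A2), $\langle\delta(\mu),\mu\rangle\ge c\kappa|\mu|^2/2$ whenever $\kappa|\mu|$ is below a fixed constant. By (5), $t\mapsto\langle\delta(tu),u\rangle$ is nondecreasing. Hence, for a constant $c'>0$ and all $\mu$,
$$|\delta(\mu)|\ge c'\min(1,\kappa|\mu|).$$

**Condition (ii).** The differences in (ii) are $0$, $D$, and $D$ with $-\mu$ in place of $\mu$. The following bounds depend only on $|\mu|$, so it suffices to treat $D$.

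If $\kappa|\mu|\ge1$, take $D^1=D$. Then $\|D^1\|_*\le2$ while $\rho\ge c'$.

If $\kappa|\mu|<1$, take $D^2=D1\{w>N^{1/4}\kappa\}$. Then $E|D^2|=o(\kappa|\mu|)$ by UI, and
$$N^{-1/2}\|D^1\|_*\le2\{P(\Omega_0^c)/N\}^{1/2}+2N^{-1/4}\kappa|\mu|=o(\rho).$$

Proposition 6 gives the first assertion.

For the second, suppose $NP(\Omega_0^c)^2=o(s)$. If $\kappa|\mu|\to0$, then (7) gives $\sqrt N|\delta(\mu)-H\mu|=o(\sqrt b+\sqrt N|H\mu|)$, and Lemma 4(c) applies. If $\kappa|\mu|$ stays away from $0$, so do $|\delta(\mu)|$ and $|H\mu|$. Since $b\le1$, both values of $\Psi_B$ then tend to $1$. ∎

## 6. Proof of Proposition 1

(i) We use three classical facts.

- A strictly stationary, centered, square-integrable sequence with $\sum\rho(2^j)<\infty$ has a continuous spectral density [10, Theorem 2.1.5].
- The standardized partial sums of such a sequence are asymptotically normal if their variance diverges [10, Theorem 4.0.1].
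- A coordinatewise function of two independent sequences has ρ-mixing coefficients at most the larger of theirs [1, Theorem 5.2].

The first fact, applied to $v_l$ and $v_l^2-Ev_l^2$, gives $\|\Sigma\|_{op}=O(1/d)$ and $\operatorname{Var}|V|^2=O(1/d)$. Also $1/d\le\sigma^2\le\|\Sigma\|_{op}$. Chebyshev's inequality gives the conditions on $|V|$.

The other two facts, applied to $v_lv_l'$, give $\langle V,V'\rangle/\sigma\Rightarrow N(0,1)$. The second moments equal $1$, so the squares are UI.

(ii) Here $E\langle V,V'\rangle^4\le9\sigma^4$ and $\operatorname{Var}|V|^2=2\sigma^2$.

(iii) The difference $X_2^\circ-X_1^\circ$ is spherical and almost surely nonzero. So we may write $Z=\varrho\,\Sigma^{1/2}S(G)$ with $G$ independent of $\varrho$. Then $S(Z)=S(V)$, where $V=\Sigma^{1/2}G$.

If $\sigma\to0$, (A1) follows from (ii) and Lemma 2(d),(f). If $\sigma$ stays away from $0$, let $u$ be a top unit eigenvector of $\Sigma$. Cauchy–Schwarz gives
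$$s\ge E\langle u,S(V)\rangle^2\ge(E|\langle u,V\rangle|)^2=\tfrac2\pi\|\Sigma\|_{op}\ge\tfrac2\pi\sigma^2 .$$
The variables in (A1) are then uniformly bounded. By subsequences, (A1) always holds.

Now let $\|\Sigma\|_{op}\le1-c$. The eigenvalues satisfy $\prod(1+2t\lambda_l)\ge1+2t^2(1-\sigma^2)\ge1+2ct^2$ for $t\ge0$. Hence, for an absolute constant $K$,
$$E|V|^{-3/2}=K\int_0^\infty t^{-1/4}\prod_l(1+2t\lambda_l)^{-1/2}\,dt=O(1).$$
Also $E|V|^{-1}\ge1$. Independence of $|G|$ and $S(G)$ gives
$$\frac w\kappa=\frac{\varrho^{-1}}{E\varrho^{-1}}\cdot\frac{E[|V|^{-1}\mid S(G)]}{E|V|^{-1}},\qquad\frac{u^THu}\kappa=\frac{E[|V_\perp|^2/|V|^3]}{E|V|^{-1}},$$
where $u$ is any unit vector and $V_\perp=V-\langle u,V\rangle u$.

The first expression is a product of independent UI variables, so it is UI. For the second, $E|V_\perp|^2\ge c$, and the Paley–Zygmund inequality gives $P(|V_\perp|^2\ge c/2)\ge1/12$. Since $P(|V|^2>24)\le1/24$, the ratio is bounded away from $0$. ∎

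## 7. Proof of Theorem B

(a) For $h=y-x$, we have $r(X)=RV$. It is regular because $R$ is independent of $V$ and has a fixed law with $ER^2<\infty$. Also $B=ER^2\,\Sigma$ and $\delta=\mu$. The differences in (ii) are $0$ and $\pm\mu$. Apply Proposition 6.

(b) The vector $kZ=kR_2V_2-kR_1V_1$ has coefficients whose squares sum to $1$. Its covariance is therefore $\Sigma$, and $|kZ|\to1$ in probability. It is regular, since its inner product with an independent copy is dominated by a sum of four terms distributed as $|\langle V,V'\rangle|$.

If $|V_1|,|V_2|\ge\frac12$ and $|\langle V_1,V_2\rangle|\le\frac18$, then $|kZ|^2\ge\frac18$. So $\Omega_0=\{|kZ|\ge\frac13\}$ satisfies
$$P(\Omega_0^c)\le2P(|V|<\tfrac12)+64\sigma^2=o(\sigma).$$
Lemma 2(f) gives $\|S(Z)-kZ\|_*=o(\sqrt\sigma)$. Thus (A1) holds and $s\sim\sigma$. Conditioning on $(R_2,V_2)$ gives $\|r(X)-\psi(R)V\|_*=o(\sqrt\sigma)$, and so
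$$\|B-E\psi(R)^2\,\Sigma\|_F=o(\sigma).$$

Next, $w\le3k$ is UI and $w-k\to0$ in probability. Hence $\kappa\to Ek$. If $1/|Z|$ is UI, the same holds with $\Omega_0=\{Z\neq0\}$, which then has probability one. In either case, for every $K$,
$$\|E[wS(Z)S(Z)^T]\|_{op}\le Ks+E[w1\{w>K\}].$$
Therefore $\|H-Ek\cdot\mathrm{Id}\|_{op}\to0$, and (A2) holds. Theorem A and Lemma 4(c) give (b).

(c) The verification of (A1) and (A2) with $\Omega_0=\{|kZ|\ge\frac13\}$ used only (M). If $|\mu|\to0$, then (5) and (7) give $|\delta(\mu)|\ge(Ek-o(1))|\mu|$. Apply Theorem A and Lemma 4(d). If $|\mu|$ stays away from $0$, so does $|\delta(\mu)|$, and the power tends to $1$.

(d) Jensen's inequality gives $E\psi^2\le E[R_1^2k^2]=\frac12$ and $(Ek)^2\ge1/(2ER^2)$. The latter is strict unless $R$ is constant. This is the argument of [2] for $e_W>e_{CQ}$.

Next, $Ek=E[\psi(R)/R]\le(E\psi^2\cdot e_*)^{1/2}$. Equality requires $R\psi(R)$ to be constant. Since $\psi$ is positive and increasing, this forces $R$ to be constant. For constant $R$, all three numbers equal $R^{-2}$. ∎

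## 8. Proof of Theorem C

Define
$$\Delta=\sqrt\lambda(R_2\zeta_2-R_1\zeta_1),\qquad L=\{\Delta^2+(1-\lambda)k^{-2}\}^{1/2},\qquad\gamma^2=E\big[(E[\Delta/L\mid R_2,\zeta_2])^2\big],$$
and
$$\kappa_\perp=E\frac1L,\qquad\kappa_\parallel=E\frac{L^2-\Delta^2}{L^3},\qquad e_\perp=\frac{\kappa_\perp^2\tau^2}{\gamma^2},\qquad e_\parallel=\frac{\kappa_\parallel^2\tau^2}{\gamma^2}.\tag{8}$$

**The mean test.** We have $\|X-\theta-\sqrt\lambda R\zeta u\|_*\to0$. So $X-\theta$ is regular, with covariance $\tau^2uu^T+o(1)$ in Frobenius norm. Proposition 6 and Lemma 4(c) give the formula for $\beta_{CQ}$.

**The rank test.** Write $Z=\Delta u+k^{-1}\sqrt{(1-\lambda)/d}\,\tilde G$, where $\tilde G$ is standard Gaussian and independent of the $R_i,\zeta_i$. Projecting on $u^\perp$ gives
$$1/|Z|\le k\,\{d/((1-\lambda)\chi^2_{d-1})\}^{1/2},$$
with the chi-square variable independent of $k$. So $w=1/|Z|$ is UI for $d\ge4$. Since $|Z|-L\to0$ in probability, $w-1/L\to0$ in $L^1$.

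The vector $Y=S(Z)-(\Delta/L)u$ is bounded by $2$, and $\langle Y,Y'\rangle\to0$ in probability. Thus $\|Y\|_*\to0$. It follows that $s\to E[\Delta^2/L^2]>0$, which gives (A1). It also follows that $\|B-\gamma^2uu^T\|_F\to0$, and Lemma 7 shows $\gamma>0$.

For every unit vector $e$ and every $K$, we have $E[w|\langle e,Y\rangle|]\le K\|Y\|_*+2E[w1\{w>K\}]$. Hence
$$\|H-\kappa_\parallel uu^T-\kappa_\perp(\mathrm{Id}-uu^T)\|_{op}\to0 .$$
So (A2) holds with $P(\Omega_0)=1$. Theorem A and Lemma 4(c) give the formula for $\beta_W$.

**The inequalities.** The kernel $\Delta/L$ is antisymmetric. Its two projections are orthogonal and have equal variance, so $2\gamma^2\le E[\Delta^2/L^2]$. Given $R_1,R_2$, the ratio $\Delta^2/L^2$ is concave in $\Delta^2$, whose conditional mean is $\lambda k^{-2}$. Therefore $\gamma^2\le\lambda/2$.

Also $\kappa_\perp^2\ge1/EL^2=1/(2ER^2)$, strictly unless $L$ is constant. Suppose $L$ were constant. Evaluating it at the points of the support with $(R_1,\zeta_1)=(R_2,\zeta_2)$ would force $R$ to be constant and then $\Delta=0$, which is impossible. Hence $e_\perp>1$.

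In the Gaussian case, put $t=\sqrt\lambda\zeta_2$ and $\phi(t)=E[\Delta/L\mid t]$. Then $E\phi'(t)=\kappa_\parallel$. Gaussian integration by parts gives $\lambda\kappa_\parallel=E[t\phi(t)]<\sqrt\lambda\,\gamma$. The inequality is strict because $\phi$ is bounded and nonzero. So $e_\parallel<1$.

Finally, $e_\perp\ge2\kappa_\perp^2$. This tends to infinity as $\lambda\uparrow1$ by Fatou's lemma, since $E|\zeta_2-\zeta_1|^{-1}=\infty$. ∎

## 9. Proof of Theorem D

(a) The test is translation invariant, so take $\theta=0$. Then $E|\hat\theta|^2\to0$, and setting observations aside changes $N$ by a factor $1+o(1)$. By conditioning, it suffices to treat deterministic $\hat\theta$ with $|\hat\theta|\to0$. Constants below may depend on $\eta$.

We have $\omega(x)\le K(1+|x|)^{-2}$ and $|\nabla\omega(x)|\le K(1+|x|)^{-3}$. So $\omega$ and $\phi(x)=\omega(x)x$ are bounded and Lipschitz. The same holds for
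$$h_\eta(x,y)=\omega(x)\phi(y)-\omega(y)\phi(x).$$
Put $\omega_0(R)=(R^2+\eta)^{-1}$ and $\bar\omega=E\omega_0(R)$. Then $\omega(X)-\omega_0(R)\to0$ in probability.

**The covariance.** Write
$$\omega(X_1)\phi(X_2)-\omega_0(R_1)\omega_0(R_2)R_2V_2=\gamma V_2+\omega(X_1)\phi(X_2)1\{|V_2|<\tfrac12\},$$
where
$$\gamma=R_2\big[\omega(X_1)\omega(X_2)1\{|V_2|\ge\tfrac12\}-\omega_0(R_1)\omega_0(R_2)\big].$$
The scalar $\gamma$ is bounded and tends to $0$ in probability. Lemma 2(b),(e) give
$$\|h_\eta(X_1,X_2)-\omega_0(R_1)\omega_0(R_2)Z\|_*=o(\sqrt\sigma).$$
Conditioning gives $\|r(X)-\bar\omega\,\omega_0(R)RV\|_*=o(\sqrt\sigma)$. Thus condition (i) of Proposition 6 holds, and
$$\|B-\bar\omega^2E[\omega_0^2R^2]\,\Sigma\|_F=o(\sigma).$$

**The signal.** Put $\Delta=\omega(X+\mu)-\omega(X)$. For $|\mu|\le1$, we have $|\Delta|(1+|X|)\le K|\mu|$. Direct expansion gives
$$\delta=E\omega(X)\,E\omega(X+\mu)\,\mu+E\omega(X)\,E[\Delta X]-E\Delta\;E\phi(X).$$
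Any scalar $a$ with $|aX|\le1$ satisfies $|E[aX]|\le\|S(V)\|_*$, which tends to $0$ by Lemma 2(f). Applying this to the last two terms yields $\delta=\bar\omega^2\mu+o(|\mu|)$.

Since $h_\eta$ is Lipschitz, condition (ii) holds with $D^2=0$. Proposition 6 and Lemma 4(c) give (a) with
$$e_\eta=\bar\omega^2/E[\omega_0^2R^2].$$
Because $\omega_0R^2\le1$, we have $e_\eta\ge\bar\omega$.

(b) The lower bound follows from (a) and Lemma 4(d) on letting $\eta\downarrow0$.

For the upper bound we use a Gaussian prior, as in classical minimax detection [9]. We may restrict to the range of $\Sigma$ and reveal all the $R_a$ to the test. Compare $\theta=\mu=0$ with alternatives having $\theta=-n\mu/M$. Under these, $W_a=t_a\mu+R_aV_a$ with $t_a=\varepsilon_a-n/M$.

Put $\Lambda=\sum t_a^2R_a^{-2}$. The ratio $\Lambda/N$ is a convex combination of the two sample means of $R^{-2}$, so it tends to $e_*$ in probability. Given the scales, the statistic
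$$\Lambda^{-1/2}\sum t_aR_a^{-2}W_a\sim N(\sqrt\Lambda\,\mu,\Sigma)$$
is sufficient.

Fix $a\in(1,2)$ and draw $\mu\sim N(0,a\epsilon^2\Sigma^2/\sigma^2)$. Then $|\mu|^2/(a\epsilon^2)$ has mean $1$ and variance $2\operatorname{tr}\Sigma^4/\sigma^4\to0$. So the prior concentrates on $\epsilon\le|\mu|\le2\epsilon$.

Under the null, given the scales, the logarithm of the mixture likelihood ratio is distributed as
$$\frac12\sum_l\Big\{\frac{x_lG_l^2}{1+x_l}-\log(1+x_l)\Big\},\qquad x_l=\sqrt2\,at\,\frac\Lambda N\,\frac{\lambda_l}\sigma,$$
where $\lambda_l$ are the eigenvalues of $\Sigma$. In probability, $\max x_l\to0$ and $\sum x_l^2\to2(ate_*)^2$. By Lyapunov's theorem, the log likelihood ratio converges to $N(-\frac12(ate_*)^2,(ate_*)^2)$.

The Neyman–Pearson lemma and Le Cam's third lemma bound the prior-averaged power of every level-$\alpha$ test by $\Phi(-z_\alpha+ate_*)+o(1)$. Let $a\downarrow1$. ∎

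## 10. Proof of Theorem E

In this section $Z=(\tilde v_l-v_l)_{l\le d}/\tau_d$, with covariance $\Sigma$. Let $Z_{ij}$ be its version built from observations $i,j$, and put $\tilde\mu=\mu/\tau_d$. Proposition 1(i) applies to $Z$ and to both sequences. If $\Sigma_1,\Sigma_2$ are the covariances of the two populations, then by [4],
$$\Gamma=\frac{2\operatorname{tr}\Sigma_1^2}{m(m-1)}+\frac{2\operatorname{tr}\Sigma_2^2}{n(n-1)}+\frac{4\operatorname{tr}\Sigma_1\Sigma_2}{mn}\asymp\frac d{N^2}.$$
Thus $\Gamma^{1/2}\asymp\tau_d^2\sigma/N$.

(a) Let $\delta_0=ES(Z)$. Lemmas 2(f) and 3(c) give
$$p\big(S(Z_{ij})-Z_{ij}-\delta_0\big)=o((\sigma/N)^{1/2}).\tag{9}$$
In (1) with $y=Z$, we have $|\gamma|\le3\big||Z|^2-1\big|$. Since $EZ=0$,
$$|\delta_0|\le\|\Sigma\|_{op}^{1/2}(E\gamma^2)^{1/2}+P(|Z|<\tfrac13)=O(1/d).$$

Apply (6) on $\{|Z|\ge\frac13\}$, where $|\langle S(Z),\tilde\mu\rangle|\le3|\langle Z,\tilde\mu\rangle|$. As $|\tilde\mu|\to0$,
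$$E|S(Z+\tilde\mu)-S(Z)-\tilde\mu|\le|\tilde\mu|\big(E|\gamma|+9\|\Sigma\|_{op}^{1/2}+9K_0|\tilde\mu|\big)+3P(|Z|<\tfrac13),$$
which is $o(|\tilde\mu|)+O(1/d)$.

Put $\rho=(\sigma/N)^{1/2}+|\tilde\mu|$. By Lemma 3,
$$p(Z_{ij}+\tilde\mu)=O(\rho),\qquad p\big(S(Z_{ij}+\tilde\mu)-Z_{ij}-\tilde\mu\big)=o(\rho)+O(1/d).$$
The condition $N=o(d^{3/2})$ says exactly that $1/d=o((\sigma/N)^{1/2})$. Lemma 3(a) then gives $E|T_W-T_{CQ}/\tau_d^2|=o(\rho^2)$, which proves (a).

(b) Let $v_l$ be independent random signs. Let $\tilde v_l$ be i.i.d., equal to $2$ with probability $1/5$ and to $-1/2$ otherwise. Both are centered with variance $1$. The variables $y_l=(\tilde v_l-v_l)/\sqrt2$ are bounded, with $y_l^2\ge1/8$ and $(Ey_1^3)^2=9/32$.

Put $\Delta=d^{-1}\sum y_l^2-1$. Then $E\Delta^4=O(d^{-2})$, and $(1+\Delta)^{-1/2}=1-\Delta/2+O(\Delta^2)$ uniformly. The sum of the coordinates of $\delta_0$ is therefore
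$$E\Big[d^{-1/2}\sum_ly_l\,(1+\Delta)^{-1/2}\Big]=-\frac{Ey_1^3}{2\sqrt d}+O(1/d).$$
All coordinates of $\delta_0$ are equal, so $|\delta_0|^2\sim9/(128d^2)$.

Estimate (9) needs no growth condition. With Lemma 3(a), it gives, for $\mu=0$,
$$T_W=T_{CQ}/\tau_d^2+2\langle\delta_0,\bar Z\rangle+|\delta_0|^2+o_{L^1}(\sigma/N+|\delta_0|^2),$$
where $\bar Z$ is the average of the $Z_{ij}$. The linear term has mean zero and standard deviation $O(|\delta_0|(dN)^{-1/2})$, so it is absorbed in the remainder. Finally, $\tau_d^2=2d$ and $\Gamma\sim2d/N^2$, so
$$\frac{\tau_d^2|\delta_0|^2}{\Gamma^{1/2}}\sim\frac9{64\sqrt2}\cdot\frac N{d^{3/2}}.$$
This proves (b). ∎
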